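# Black Holes Without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Birkhoff's theorem in $(1+2)$ dimensions for distributional solutions whose metric is only bounded, nondegenerate and $H^1$. The metric need not be continuous, and the symmetry orbits may have any causal type. Every such solution carries a canonical analytic structure, from which the BTZ geometry is recovered. The Sobolev exponents are sharp. Birkhoff's theorem for the Schwarzschild spacetime follows at the same regularity.

## 1. Introduction

In this paper we ask how much smoothness is needed for circular symmetry to determine a black hole. Alvarez [1] used the frame bundle to show that a smooth $(1+2)$-dimensional vacuum spacetime with spacelike symmetry circles is governed by two constants and has an extra Killing vector. From this he built the nonextremal black hole of Bañados, Teitelboim and Zanelli (BTZ). We obtain these conclusions for every metric in the Geroch–Traschen class [2,3], the standard class in which the Einstein equations make sense for distributions. It contains the continuous metrics with square integrable connection that appear in Christodoulou's version of strong cosmic censorship, see [4]. The main result is Theorem 1 at the end of Section 4. It is applied to BTZ in Section 5 and to Schwarzschild in Section 6.

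The smooth theory is well understood. The circularly symmetric solutions with $\Lambda<0$ were classified by Ayón-Beato, Martínez and Zanelli [5], and the global structure, including the extremal case, is in [6,7]. In four dimensions there is a recent global Birkhoff theorem for smooth metrics [8], and there are older versions for piecewise regular metrics [9,10].

For Sobolev metrics the closest result is that of LeFloch, C. Mardare and S. Mardare [11]: a flat lorentzian metric in $W^{1,p}$, with $p$ greater than the dimension, is locally Minkowski. With one symmetry in three dimensions their method needs $p>2$. Flat $L^2$ connections have been integrated when the structure group is compact [12,13], but the corresponding statement is false for the Lorentz group (Appendix A). To our knowledge the lorentzian endpoint $p=2$ has not been treated, even for continuous metrics. The new observation is that all the roughness of the connection points along the Killing vector. It can therefore be removed by one unbounded Lorentz transformation.

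We assume that the Killing vector has no zeros, as does [1]. Axes of rotation and weak solutions without symmetry are not covered.

## 2. Rough Metrics

All function spaces are local. We write
$$
\mathcal G=H^1\cap L^\infty,\qquad L^{\infty-}=\bigcap_{p<\infty}L^p,\qquad L^{2-}=\bigcap_{q<2}L^q,
$$
and similarly $W^{k,\infty-}$ and $W^{k,2-}$. Both $\mathcal G$ and $L^{\infty-}\cap W^{1,2-}$ are algebras. Bars $|\cdot|$ denote euclidean norms of components, and $c,C$ are positive constants.

Let $N$ be a smooth, connected, oriented $3$-manifold. A *Geroch–Traschen metric* $g$ has components in $\mathcal G$, is lorentzian almost everywhere, and has $|\det g|$ locally bounded away from zero. Its Christoffel symbols $\Gamma$ are in $L^2$. Its curvature lies in the space $\mathcal K$ of distributions $\partial_if^i+f^0$ with $f^i\in L^2$ and $f^0\in L^1$. An element of $\mathcal K$ can be multiplied by $m\in\mathcal G$ through the rule $m\,\partial f=\partial(mf)-f\,\partial m$. Mollifying $m$ shows that the result does not depend on the decomposition.

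Assume that $\xi$ is a smooth vector field without zeros and that $\mathscr L_\xi g=0$. A neighborhood of a given point can be written as $D\times I$, with $D$ a disk centered at $0$, so that $\xi=\partial_\phi$ and $g$ depends only on $x\in D$. We will shrink $D$ and $I$ finitely many times without comment.

Tensor calculus survives in this setting. Let $g_\varepsilon$ be a mollification of $g$ on $D$. As in [14], the Poincaré inequality in two dimensions gives
$$
\frac1{\varepsilon^2}\int_{B_\varepsilon(x)}|g-g_\varepsilon(x)|^2\le C\int_{B_\varepsilon(x)}|\partial g|^2 ,
$$
and the right side tends to zero uniformly in $x$. Hence $g_\varepsilon$ stays in a compact set of lorentzian matrices, and $\xi$ is a Killing vector for it. Smooth functions of $g_\varepsilon$ converge in $H^1$ and boundedly almost everywhere. We may therefore pass to the limit in any identity whose terms are smooth functions of the fields, multiplied by one second derivative or by at most two first derivatives. The same argument shows that the curvature of an $L^2$ connection transforms covariantly under a change of frame $R(x)$ with $R,R^{-1}\in\mathcal G$.

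We use three results from analysis.

1. (Trudinger [15]) If $\chi\in H^1(D)$, then $e^{|\chi|}\in L^{\infty-}$.
2. (S. Mardare [16], see also [11, Theorem 2.2]) Let $A$ be a matrix of $1$-forms in $L^p$, $p>n$, on a simply connected domain in $\mathbb R^n$, with $dA+A\wedge A=0$. Then $dF=FA$ has a unique $W^{1,p}$ solution with a prescribed value at one point.
3. (Iwaniec–Šverák [17]) A nonconstant map $Y\in H^1(D;\mathbb C)$ with $|DY|^2\le K\det DY$ for some positive $K\in L^1$ is a homeomorphism followed by a holomorphic function.

The first has a consequence that we need twice. For a vector valued $v\in W^{1,1}(D)$,
$$
|\partial v|\le k\,(1+|v|),\quad k\in L^2\qquad\Longrightarrow\qquad v\in L^{\infty-}\cap W^{1,2-}. \tag{2.1}
$$
Indeed $\log(1+|v|^2)$ has its gradient in $L^2$, so it belongs to $H^1$.

## 3. Weak Einstein Equations with a Cosmological Constant

We call $g$ a *weak solution* if $R_{\mu\nu}=2\Lambda g_{\mu\nu}$ as distributions. The formula expressing the three-dimensional Riemann tensor through the Ricci tensor is an identity of the kind just discussed. Thus
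$$
R_{\mu\nu\rho\sigma}=\Lambda(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}). \tag{3.1}
$$
Given a coframe $\theta$ with Levi-Civita connection $\omega$, form the $4\times4$ Cartan connection
$$
\mathcal A=\begin{pmatrix}\omega^a{}_b&\theta^a\\-\Lambda\theta_b&0\end{pmatrix}. \tag{3.2}
$$
As in the Chern–Simons description of gravity [18], the structural equations together with (3.1) say that $d\mathcal A+\mathcal A\wedge\mathcal A=0$. This holds in the coordinate frame, and hence in any frame related to it by a matrix $R(x)$ with $R,R^{-1}\in\mathcal G$.

The model space $(S,g_0)$ is the hypersurface
$$
\Lambda\,\eta_{ab}X^aX^b+(X^3)^2=1
$$
in $\mathbb R^4$, where $a,b=0,1,2$, with the metric induced by $\eta_{ab}dX^adX^b+(dX^3)^2/\Lambda$. For $\Lambda=0$ it is the hyperplane $X^3=1$ with metric $\eta$. A *weak isometry* is a continuous map $X$ from an open subset of $N$ into $S$ such that
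$$
X\in W^{1,\infty-}\cap W^{2,2-},\qquad X^*g_0=g\quad\text{almost everywhere}.
$$

Weak isometries are unique. Differentiating $X^*g_0=g$ and solving pointwise for the second derivatives gives the Gauss formula
$$
\partial_\mu\partial_\nu X=\Gamma^\lambda_{\mu\nu}\partial_\lambda X-\Lambda g_{\mu\nu}X . \tag{3.3}
$$
So the matrix $F$ with columns $\partial_\mu X$ and $X$ satisfies $dF=F\mathcal A$ in the coordinate frame. Since $|\det F|=|\det g|^{1/2}$, both $F$ and $F^{-1}$ belong to $L^{\infty-}\cap W^{1,2-}$. For two weak isometries the product rule gives $d(F_1F_2^{-1})=0$. We conclude that on a connected open set they differ by an isometry of $S$.

The difficulty is existence, because $\mathcal A$ is only in $L^2$.

## 4. Circularly Symmetric $(1+2)$ Weak Geometry

### 4.1 Properties of the twist vector

Define the cross product by $g(u\times v,y)=\operatorname{vol}(u,v,y)$. In lorentzian signature
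$$
u\times(v\times y)=g(u,v)\,y-g(u,y)\,v .
$$
Since $\nabla\xi$ is skew, there is a vector field $w\in L^2$, the twist vector, with
$$
\nabla_v\xi=w\times v . \tag{4.1}
$$
Each $g_\varepsilon$ satisfies the Killing identity $(\nabla_v\nabla\xi)(y)=R(v,\xi)y$. Passing to the limit and using (3.1), we find $(\nabla_vw)\times y=\Lambda(v\times\xi)\times y$. Hence the classical relation
$$
\nabla_vw=-\Lambda\,\xi\times v \tag{4.2}
$$
holds for distributions. It shows that $w\in W^{1,1}$ and $|\partial w|\le C(1+|\Gamma||w|)$. By (2.1),
$$
w\in L^{\infty-}\cap W^{1,2-}. \tag{4.3}
$$
The product rule now applies. With $s=g(\xi,\xi)$, equations (4.1) and (4.2) show that
$$
a=g(\xi,w),\qquad b=g(w,w)-\Lambda s \tag{4.4}
$$
are constant on $N$, and that
$$
\nabla s=2\,\xi\times w,\qquad g(\nabla s,\nabla s)=4P(s),\qquad P(s)=a^2-bs-\Lambda s^2 . \tag{4.5}
$$
In particular $s\in W^{1,\infty-}$. So $s$ is continuous even if $g$ is not.

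Where $s=r^2>0$, equation (4.5) reads $\|dr\|^2=-b-\Lambda r^2+a^2/r^2$. Up to orientation conventions, $a$ and $b$ are the constants of [1] and $w$ is the Killing vector called $T$ there.

### 4.2 An adapted frame

Next we construct an oriented orthonormal frame $e_a\in\mathcal G$ in which the components $z=(z^a)$ of $\xi$ are smooth functions of $s$.

Suppose first that $s(0)<0$. Take $e_0=\xi/\sqrt{-s}$ and project $\partial_1,\partial_2$ orthogonally to it. The Gram matrix of the projections is bounded and positive, with determinant $\det g/s\ge c$. The Gram–Schmidt process therefore stays in $\mathcal G$, and $z=(\sqrt{-s},0,0)$.

Now suppose that $s(0)\ge0$. The matrix $g_\varepsilon$ has exactly one negative eigenvalue, uniformly separated from the others. On the disk we can choose a smooth eigenvector $T_\varepsilon$ for it with $|T_\varepsilon|=1$, and then $|\partial T_\varepsilon|\le C|\partial g_\varepsilon|$. A subsequence converges weakly in $H^1$ and almost everywhere. Normalizing the limit gives $T\in\mathcal G$ with $g(T,T)=-1$.

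Put $t=-g(\xi,T)$ and $\lambda=\sqrt{s+t^2}$. The form $g+2T^\flat\otimes T^\flat$ is bounded and positive with determinant $|\det g|$, so it is uniformly positive. Evaluating it on $\xi$ gives $t^2+\lambda^2\ge c$. We claim that $\lambda$ and $\lambda+t$ may be assumed to have positive lower bounds.

1. If $s(0)>0$, then $\lambda^2-t^2=s$ has a positive lower bound near $0$. The claim follows because $\lambda$ and $t$ are bounded.
2. If $s(0)=0$, shrink $D$ until $|s|\le c/2$. Then $t^2\ge c/4$ and $\lambda^2\ge c/4$. An $H^1$ function on a disk that omits an interval about zero has constant sign. Replacing $T$ by $-T$ if necessary makes $t$ positive.

We can now write $\xi=tT+\lambda n$ with $n\in\mathcal G$ a unit vector orthogonal to $T$. Define
$$
e_0\pm e_1=(\lambda+t)^{\pm1}(T\pm n),
$$
and complete the frame with the cross product. In this frame $z=\tfrac12(1-s,\,1+s,\,0)$.

In every case $z$ belongs to $W^{1,\infty-}$ and does not vanish. The frame is independent of $\phi$, and its dual coframe $\theta$ is in $\mathcal G$.

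### 4.3 Removing the rough part of the connection

Write $u^\times$ for the matrix of $v\mapsto u\times v$. This identifies $\mathbb R^{1,2}$ with $\mathfrak{so}(1,2)$. Since $[\xi,e_a]=0$, we have $\nabla_\xi e_a=w\times e_a$. The connection in the adapted frame is therefore
$$
\omega=\varpi^\times+w^\times d\phi ,
$$
where $\varpi$ is a vector valued $1$-form on $D$ of class $L^2$. Use the euclidean dot product to split it:
$$
\varpi=\alpha\,z+\beta,\qquad \alpha=\frac{z\cdot\varpi}{z\cdot z},\qquad z\cdot\beta=0 .
$$

Along $D$, equation (4.1) reads $dz+\beta\times z=w\times\theta$. The lorentzian and euclidean cross products differ only by signs of components, so $|\beta\times z|=|\beta||z|$, even when $z$ is null. From (4.3) we obtain
$$
\beta\in L^{\infty-}. \tag{4.6}
$$
Only the scalar form $\alpha$ remains rough.

By (3.1), the expression $\partial_1\varpi_2-\partial_2\varpi_1+\varpi_1\times\varpi_2$ is bounded. The term quadratic in $\alpha$ is absent because $z\times z=0$:
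$$
\varpi_1\times\varpi_2=\alpha_1\,z\times\beta_2+\alpha_2\,\beta_1\times z+\beta_1\times\beta_2\in L^{2-}.
$$
Thus $d\varpi\in L^{2-}$. Since $z\in W^{1,\infty-}$, we also have $d\alpha\in L^{2-}$.

Solve $\Delta f=\partial_1\alpha_2-\partial_2\alpha_1$ with $f\in W^{2,2-}\subset W^{1,\infty-}$, and set $\gamma=\partial_1f\,dx^2-\partial_2f\,dx^1$. Then $\alpha-\gamma$ is closed and square integrable, so
$$
\alpha=d\chi+\gamma,\qquad \chi\in H^1,\qquad\gamma\in L^{\infty-}. \tag{4.7}
$$

Now apply the Lorentz transformation
$$
R=\exp(-\chi Z),\qquad Z=z^\times ,
$$
which fixes $z$. It need not be bounded. However $|R^{\pm1}|\le e^{C|\chi|}$, so Trudinger's inequality puts $R^{\pm1}$ in $L^{\infty-}\cap W^{1,2-}$. The new coframe is $\theta'=R^{-1}\theta$. In the new connection $\omega'=R^{-1}\omega R+R^{-1}dR$, the terms containing $d\chi$ cancel:
$$
\omega'=\gamma Z+R^{-1}\big(\beta^\times+w^\times d\phi\big)R-\chi\int_0^1e^{\tau\chi Z}\,dZ\;e^{-\tau\chi Z}\,d\tau . \tag{4.8}
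$$
Every term is in $L^{\infty-}$. The same is then true of the Cartan connection $\mathcal A'$ built from $\theta'$ and $\omega'$.

Because $R$ may lie outside $\mathcal G$, we must check that $\mathcal A'$ is still flat. Let $\chi_k$ be $\chi$ truncated at $\pm k$. The matrices $\exp(\pm\chi_kZ)$ are in $\mathcal G$, so the corresponding connections $\mathcal A_k$ are flat. Their Lorentz parts are given by (4.8) with $\chi_k$ in place of $\chi$, plus the term $d(\chi-\chi_k)Z$. This extra term tends to zero in $L^2$, and all other terms converge in $L^2$ by dominated convergence. So $\mathcal A_k\to\mathcal A'$ in $L^2$, and flatness passes to the limit.

### 4.4 Integrating the structural equations

Mardare's theorem now applies on $D\times I$ for every $p>3$. It gives a continuous $F\in W^{1,\infty-}$ with $dF=F\mathcal A'$ and $F(0)=1$.

Let $Q=\operatorname{diag}(-1,1,1,\Lambda)$. The matrix $\mathcal A'Q$ is antisymmetric, so $FQF^T=Q$. When $\Lambda=0$, uniqueness also shows that the last row of $F$ is $(0,0,0,1)$. In all cases the last column $X$ of $F$ lies in $S$, and the other columns $F_a$ form an orthonormal frame at $X$. The last column of $dF=F\mathcal A'$ is
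$$
dX=F_a\,\theta'^a .
$$
Therefore $X$ is a weak isometry. Its Jacobian has constant sign, since $F$ is continuous and $\det\theta'=\det\theta$.

Let $\mathcal A'_\phi=\mathcal A'(\xi)$. Flatness gives $d\mathcal A'_\phi+[\mathcal A',\mathcal A'_\phi]=0$, so the matrix $\Xi=F\mathcal A'_\phi F^{-1}$ is constant. It defines a Killing vector on $S$, and
$$
\partial_\phi X=\Xi X=F_az^a\neq0 . \tag{4.9}
$$
Thus $X$ carries the flow of $\xi$ to the flow of $\Xi$.

### 4.5 Absence of branch points

The inverse function theorem is not available, because $DX$ may be unbounded. We use a degree argument instead. For Lipschitz maps a related theorem is due to Heinonen and Kilpeläinen [19].

By (4.9) there is an analytic chart of $S$ near $X(0)$ in which $\Xi$ is the third coordinate vector. In this chart
$$
X(x,\phi)=\big(Y(x),\ \phi+\psi(x)\big).
$$
Taking determinants in $X^*g_0=g$, and reflecting a coordinate if necessary, gives $c\le\det DY\le C$. Equation (3.3), written in this chart, gives
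$$
|D^2Y|\le C\,|\Gamma|\,|DY|+C\,|DX|^2 . \tag{4.10}
$$

Regard $Y$ as a complex function of $\zeta=x^1+ix^2$, with $Y(0)=0$. Since $\det DY=|Y_\zeta|^2-|Y_{\bar\zeta}|^2\geq c$, we have $1+|DY|\le C|Y_\zeta|$. By (4.10) the phase $u=Y_\zeta/|Y_\zeta|$ satisfies
$$
|Du|\le C\big(|\Gamma|+|DX|^2\big)\in L^2 .
$$
The form $\bar u\,du$ is closed, because $d\bar u\wedge du=0$ when $|u|=1$. It therefore equals $i\,d\vartheta$ for some $\vartheta\in H^1(D)$. It follows that $Y_\zeta$ has winding number zero on almost every circle $\zeta(\tau)=\rho e^{i\tau}$.

On almost every such circle $Y$ is $C^1$, while $DY$ is continuous with $\det DY\ge c$. The tangent to the image curve is
$$
Y_\zeta\,\dot\zeta+Y_{\bar\zeta}\,\dot{\bar\zeta}.
$$
The first term is strictly larger in modulus than the second. So the tangent never vanishes and has winding number $1$.

On the other hand $|DY|^2/\det DY$ is integrable, so the Iwaniec–Šverák theorem applies. Near $0$ it gives $Y=H^k$, where $H$ is a homeomorphism with $H(0)=0$ and $k\ge1$ is an integer. On a small circle as above, $H$ is a continuous $k$-th root of a nonvanishing regular $C^1$ curve. It therefore traces a regular $C^1$ Jordan curve around $0$. By Hopf's theorem on turning tangents, this curve and its tangent have the same winding number $\pm1$. The tangent $kH^{k-1}\dot H$ of the image under $Y$ then has winding number $\pm k$.

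Comparing the two computations gives $k=1$. So $Y$, and with it $X$, is a local homeomorphism.

By Section 3, overlapping maps $X$ differ locally by isometries of $S$. We choose them to preserve orientation. Equation (3.3) then shows that they carry $w$ to the twist vector of $\Xi$. Finally, (4.2) is Killing's equation for $w$, and $[\xi,w]=\nabla_\xi w-\nabla_w\xi=0$. We have proved the following.

**Theorem 1.** *Let $g$ be a Geroch–Traschen metric on $N$ with $R_{\mu\nu}=2\Lambda g_{\mu\nu}$ as distributions, for any real $\Lambda$. Assume that $g$ has a smooth Killing vector $\xi$ without zeros, of arbitrary and possibly changing causal type.*

1. *Every point has a neighborhood that is mapped homeomorphically onto an open subset of $S$ by a weak isometry. This map is unique up to an isometry of $S$.*
2. *These maps form a real analytic atlas. In it $g$ is analytic with constant curvature $\Lambda$, and $\xi$ and $w$ are commuting analytic Killing vectors.*
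3. *The quantities $a$ and $b$ in (4.4) are constant on $N$. Unless $s$ is constant, $w$ is not a constant multiple of $\xi$.*

Appendix A shows that the charts need not be Lipschitz or $H^2$, even when $g$ is continuous. It also shows that part 1 fails for solutions of the structural equations of class $L^\infty\cap W^{1,2-}$.

## 5. BTZ Geometry without Smoothness

Now let $\xi$ generate an $\mathrm{SO}(2)$ action of period $2\pi$ without fixed points. Theorem 1 applies across horizons and across surfaces where the orbits become null. A connected weak extension of a piece of the BTZ spacetime, with such an action, is therefore analytic in its canonical atlas and has the same mass and angular momentum. This includes extensions through the inner Cauchy horizon.

From here on we work in the canonical atlas, where geodesics make sense and the classical developing map argument can be used. Assume that the orbits are spacelike, with radius $r=\sqrt s$. Call $N$ *complete away from $r=0$* if every geodesic $[0,1)\to N$ along which $\inf r>0$ extends to the parameter value $1$.

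Let $\Lambda=-1/\ell^2$ and $2|a|\le b\ell$. We recall from [6] the extended BTZ spacetime $B$ with mass $b$ and angular momentum $2a$. It is obtained from a component of the region of the universal cover of $\mathrm{adS}_3$ where a certain Killing vector is spacelike, by identifying points under the flow through parameter $2\pi$. The circle acts freely, the orbit space is simply connected, and $r$ takes every positive value. With the appropriate orientation, its constants (4.4) are $a$ and $b$. It is complete away from $r=0$ because $\mathrm{adS}_3$ is geodesically complete.

Assume that the action on $N$ is free, that $M=N/\mathrm{SO}(2)$ is simply connected, and that $r$ is not constant. Choose $p\in N$ with $P(s)\ne0$, and $p'\in B$ with the same value of $s$. At both points $(\xi,w,\xi\times w)$ is a basis with volume $P(s)$, and its Gram matrix is determined by $s,a,b$. Matching these bases gives an orientation preserving isometry $T_pN\to T_{p'}B$.

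Develop the universal covers $\widetilde N$ and $\widetilde B$ into $S$ compatibly with this isometry. A Killing vector on $S$ is determined by its value and its twist at one point, so both symmetries correspond to the same $\Xi$. Both images lie in the same component $\Omega$ of the set where $\Xi$ is spacelike. Since $B$ is complete away from $r=0$, every geodesic segment in $\Omega$ lifts to $\widetilde B$ from any point over its initial point. A local isometry with this property is a covering [20, Theorem 7.28].

The map $\widetilde N\to\Omega$ therefore lifts to $\widetilde B$, and we get a local isometry $\widetilde N\to B$ that intertwines the flows. As $M$ is simply connected, the deck group of $\widetilde N$ is generated by the flow through $2\pi$. This flow is the identity on $B$, so the map descends to $N$.

If $N$ is also complete away from $r=0$, the same argument gives a map $B\to N$. Each of the two compositions is a local isometry fixing a frame, so it is the identity. We arrive at the following result.

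**Theorem 2.** *Let $N$ be a weak solution with $\Lambda=-1/\ell^2$ and a free isometric $\mathrm{SO}(2)$ action with spacelike orbits. Assume that the orbit space is simply connected, $r$ is not constant, and $2|a|\le b\ell$. Then there is an equivariant local isometry from $N$ to the BTZ spacetime of mass $b$ and angular momentum $2a$. It is bijective if and only if $N$ is complete away from $r=0$.*

The extremal case $2|a|=b\ell$, which the Morse theory argument of [1] does not reach, needs no separate treatment. In fact $r$ has no critical points in this case. At a critical point, (4.5) gives $s=|a|\ell$ and $w=\kappa\xi$ with $\kappa=\pm1/\ell$. Equations (4.1) and (4.2) then give
$$
\nabla_v(w-\kappa\xi)=-\kappa\,(w-\kappa\xi)\times v .
$$
So $w=\kappa\xi$ everywhere and $r$ is constant. The solutions with constant $r$ are locally the self-dual spacetimes of Coussaert and Henneaux, see [5].

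## 6. Schwarzschild Geometry without Smoothness

Theorem 1 also applies to the four-dimensional problem studied for smooth metrics in [21]. Consider
$$
g=h+r^2d\Omega^2\quad\text{on } D\times S^2,
$$
where $h$ is a lorentzian Geroch–Traschen metric on $D$ and $r\in\mathcal G$ satisfies $r\ge c$. In this section $\nabla$, $\Box$ and $\|\cdot\|$ refer to $h$, and $K$ is its Gauss curvature. By Section 2, the formulas for warped products and conformal changes remain valid. The distributional vacuum equations are equivalent to
$$
\nabla dr=\frac{1-\|dr\|^2}{2r}\,h,\qquad K=\frac{\Box r}{r}. \tag{6.1}
$$

The quadratic term disappears on passing to $\tilde h=rh$, for which the first equation is $\tilde\nabla d(r^2)=h$. By (2.1), $dr\in L^{\infty-}\cap W^{1,2-}$. We may now differentiate the $\tilde h$-norm squared of $d(r^2)$, which equals $4r\|dr\|^2$. Its differential is $4\,dr$. Hence there is a constant $m$ with
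$$
\|dr\|^2=\nu(r)=1-\frac{2m}r,\qquad \nabla dr=\frac m{r^2}\,h,\qquad K=\frac{2m}{r^3}. \tag{6.2}
$$

Let $\hat h=e^{2\sigma(r)}h$, where $e^{2\sigma}=r\,e^{r/2m}$ is the Kruskal factor. If $m=0$, take $\sigma=0$. From (6.2),
$$
\Box\sigma=(\nu\sigma')'=\frac{2m}{r^3}=K ,
$$
so $\hat h$ is flat as a distribution.

Apply Theorem 1 with $\Lambda=0$ to $\hat h+d\phi^2$. Here $w=0$ and $s=1$, so $\Xi$ is a unit spacelike translation. Since $\partial_\phi$ is orthogonal to $D$, the function $\psi$ of Section 4.5 is constant in Minkowski coordinates. We obtain a local homeomorphism $Y=(Y^0,Y^1)$ of class $W^{2,2-}$ with
$$
\hat h=\eta_{AB}\,dY^AdY^B,\qquad\hat\nabla dY^A=0 .
$$

Write $dr=r_A\,dY^A$, so that $r_A\in L^{\infty-}\cap W^{1,2-}$. The conformal change formula gives
$$
dr_A\otimes dY^A=\hat\nabla dr=\Big(\frac m{r^2}+\nu\sigma'\Big)h-2\sigma'\,dr\otimes dr .
$$
This has the form $dr_A=E_{AB}\,dY^B$, where $E_{AB}$ is a smooth function of $(r,r_0,r_1)$ that is polynomial in $r_0,r_1$. Hence $r$ and $r_A$ are in $W^{1,\infty-}$ and are continuous.

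Let $f$ be any one of these three functions, and write $df=f_A\,dY^A$. For a test function $\varphi$ on the image of $Y$, integration by parts gives
$$
\int f\,d(\varphi\circ Y)\wedge dY^B=-\int(\varphi\circ Y)\,df\wedge dY^B .
$$
The change of variables formula holds for planar $W^{1,p}$ homeomorphisms with $p>2$. It turns this identity into the statement that $f\circ Y^{-1}$ has weak gradient $f_A\circ Y^{-1}$.

In the coordinates $Y$ we thus have $\partial_Ar=r_A$ and $\partial_Br_A=E_{AB}$, with continuous right sides. Iterating shows that $r$ is smooth, and so is $h=e^{-2\sigma}\eta$. These smooth fields satisfy the first two equations of (6.2), and the third follows from $K=\Box\sigma$. The classical Birkhoff theorem [8,21] finishes the argument.

**Theorem 3.** *Let $g=h+r^2d\Omega^2$ be a spherically symmetric Geroch–Traschen metric, with $r$ locally bounded away from zero, whose Ricci tensor vanishes as a distribution. Near every symmetry sphere, $g$ is the pullback of the extended Schwarzschild metric of some mass $m\in\mathbb R$ by an equivariant homeomorphism of class $W^{1,\infty-}\cap W^{2,2-}$.*

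## Appendix A. Three Examples

Let $(\rho,\vartheta)$ be polar coordinates on a small disk and put $L=\log(1/\rho)$. Note that $1/(\rho L)\in L^2$. An element of $\mathcal K$ supported at the origin vanishes. This is because there are uniformly bounded cutoff functions, equal to $1$ near the origin, that tend to zero in $H^1$ and almost everywhere.

**Flat $L^2$ connections need not be integrable.** Take $H,E\in\mathfrak{sl}(2,\mathbb R)\cong\mathfrak{so}(1,2)$ with $[H,E]=2E\neq0$, and let
$$
A=\frac{dL}{2L}\,H+\frac{d\vartheta}{L}\,E .
$$
This form is in $L^2$. It is flat away from the origin, and hence on the whole disk. Its holonomy around a circle is $\exp(2\pi E/L)\ne1$. So $dF=FA$ has no invertible solution near the origin. Theorem 1 therefore cannot be deduced from a general theorem on $L^2$ Pfaff systems.

**The regularity of the charts is optimal.** Near any point the BTZ metric can be written
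$$
-e^{2f}du\,dv+r^2(d\phi+V)^2,
$$
where $f$, $r$ and the $1$-form $V$ are smooth in $(u,v)$, and $V(0)=0$. Put $\rho^2=u^2+v^2$ and pull the metric back by
$$
X(u,v,\phi)=(Lu,\ v/L,\ \phi).
$$
We have $DX=O(L)$ and $D^2X=O(1/\rho)$, so $X\in W^{1,\infty-}\cap W^{2,2-}$. The pullbacks of $f$, $r$ and $V$ are in $W^{1,\infty-}$. Moreover
$$
X^*(du\,dv)=\Big(du+u\,\frac{dL}L\Big)\Big(dv-v\,\frac{dL}L\Big).
$$
The correction terms are $O(1/L)$ and their gradients are $O(1/(\rho L))$. So the new metric is continuous, nondegenerate and $H^1$. It solves the Einstein equations for $\rho>0$, and hence everywhere as a distribution.

By uniqueness, $X$ is the chart of Theorem 1. It is not Lipschitz. It is not in $H^2$ either, because
$$
\partial_u^2(Lu)=-\frac{3u}{\rho^2}+\frac{2u^3}{\rho^4}.
$$
A related loss of the $C^1$ structure for continuous extensions is discussed by Cameron and Sbierski [4].

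**The hypothesis $H^1$ is optimal.** Below $H^1$ the Ricci tensor is not defined in general, but the structural equations can still make sense. Take a chart of $S$ in which a Killing vector is $\partial_\phi$, together with a smooth invariant orthonormal coframe and its connection. Pull them back by the Lipschitz map
$$
X(\zeta,\phi)=\big(\zeta^2/|\zeta|,\ \phi\big),
$$
whose Jacobian is $2$. The resulting coframe is uniformly nondegenerate and belongs to $L^\infty\cap W^{1,2-}$, and the connection is bounded. Lipschitz pullback commutes with $d$, so the vacuum structural equations hold as distributions.

The metric is smooth on the connected complement of the line $\zeta=0$. By Section 3, any weak isometry on a ball centered on this line agrees there with $X$, up to an isometry of $S$. It is therefore not injective, and part 1 of Theorem 1 fails.
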